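\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Mirror symmetry and projected del Pezzo surfaces]{Mirror symmetry for Calabi--Yau threefolds obtained from projected del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find mirror families for Kapustka's Calabi--Yau threefolds of degrees $19$ and $20$, and prove a mirror formula giving all their genus zero Gromov--Witten invariants. For his threefold of degree $24$ we show that the quantum differential equation has rational coefficients in a suitable coordinate, and we compute its holomorphic solution.
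\end{abstract}
\maketitle

\section{Introduction}
By a Calabi--Yau threefold we mean a smooth complex projective threefold with trivial canonical class and $h^1(\cO)=0$. In \cite{K} G.~Kapustka constructed three new families with Picard number one, of degrees $19$, $20$ and $24$. He places a general projection $D$ of a del Pezzo surface in a nodal complete intersection $X'$, and takes the small resolution $X\to X'$ in which $D$ is not blown up. Contracting $D$ and smoothing gives the new threefold $Y$. He left open the problem of finding the mirror families, or at least candidates for their Picard--Fuchs equations. We address this problem for the three families, which are listed in Table \ref{tab}. There $D_7$ is the del Pezzo surface of degree $7$, and $D_8=\PP^1\times\PP^1$.

\begin{table}[h]
\caption{}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}\hline
No.\ in \cite{K}&$D$&$X'$&$Y$&holomorphic period&Theorem\\ \hline\hline
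7&$D_7$&$X'_{2,2,3}$&$Y_{19}$&$1+10q+542q^2+\cdots$&\ref{main}\\ \hline
8&$D_8$&$X'_{2,2,3}$&$Y_{20}$&$1+8q+397q^2+\cdots$&\ref{main}\\ \hline
9&$D_8$&$X'_{2,2,2,2}$&$Y_{24}$&\eqref{per24}&\ref{thm24}\\ \hline
\end{tabular}
\end{table}

Let $r=3$ or $4$. On the torus with coordinates $s_1,s_2,u,v$ put $S_i=1+s_i$ and
\[
P_r=\frac{S_1S_2}{s_1s_2}\Big(S_2uv+\frac{S_1}{v}+u+S_2^{\,4-r}\Big)\Big(\frac{S_2}{u}+S_1+\frac1{uv}+v\Big).
\]
The mirror of $Y_{16+r}$ is the family of affine threefolds
\begin{equation}\label{mirror}
(1-qS_1/v)(1-qS_2v)^{r-3}-qP_r=0 .
\end{equation}
The word mirror is used in the sense of \cite{Gi,BCKS}. The torus period of \eqref{mirror} is a hypergeometric sum. Theorem \ref{main} says that this sum and its Frobenius deformation give the mirror map and all genus zero invariants of $Y_{16+r}$. For instance, the numbers of lines are $393$ and $344$.

The usual way to treat a threefold which is not a toric complete intersection is to degenerate an ambient Fano variety \cite{BCKS}; see \cite{KRS} for a recent case, and \cite{Ro,Kan} for Pfaffian threefolds. The threefolds $Y_{19}$ and $Y_{20}$ are given only as smoothings, so we work on $X$ instead. For a special choice of the two quadrics, $X$ degenerates to a triple cover of a toric threefold, whose resolution is the variety of eigenvectors of a matrix. This variety is a quotient by a nonabelian group, and its quasimap $I$-function can be summed. We then carry the $I$-function through the smoothing of the cone over $D$ and through the smoothing of the nodes.

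The change of Gromov--Witten invariants under these two transitions was found by Li and Ruan \cite{LR} and by Lee, Wang and Wang \cite{LWW}; see also \cite{MS}. The regularization in Proposition \ref{trans} is that of \cite{LWW}. What has to be added is the position of the transitions in the algebraic coordinates of the $I$-function. For $Y_{20}$ it is not a coordinate subtorus or a coordinate divisor; see \eqref{shift}.

Some questions remain. We do not construct smooth compactifications of \eqref{mirror}, and we do not prove that the minimal operator of its period has order four. For $Y_{24}$ we obtain an equation of order four and its holomorphic solution, but not a family. The other entries of the table in \cite{K} are not treated.

\section{Smoothing the cone over a quadric}
For a divisor class $Z$ and an integer $m$ put
\[
[Z]_m=\frac{\Gamma(1+Z+m)}{\Gamma(1+Z)} .
\]
Thus $1/[Z]_m$ is divisible by $Z$ when $m<0$. We write $(x)_m$ and $x^{(m)}$ for the rising and falling factorials.

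Let $X$ be a Calabi--Yau threefold and let $N\subset H^2(X,\QQ)$ be a subspace containing an ample class. Curve classes are regarded as linear forms on $N$. The genus zero potential is $F_X(\tau)=\tau^3/6+\sum N_\beta e^{\tau\beta}$. A series $I=I_0+I_1+I_2+\cdots$, with $I_k$ taking values in $H^{2k}(X)$ and $I_1$ in $N$, is an \emph{$I$-function} if
\begin{equation}\label{Ifun}
\alpha\cdot I_2/I_0=\partial_\alpha F_X(I_1/I_0)\qquad(\alpha\in N).
\end{equation}

We recall how such series arise. Let a connected reductive group $G$ act on a vector space $V$. Let $W\subset V$ be a complete intersection, defined by a covariant with values in a representation $\mathcal E$. Suppose that $G$ acts freely on the semistable locus of $W$ for some character, with smooth projective quotient. Put
\begin{equation}\label{webb}
I_\beta=\sum_{b\mapsto\beta}\frac{\prod_{\rho}[\rho]_{\rho b}\prod_{\epsilon}[\epsilon]_{\epsilon b}}{\prod_{w}[w]_{wb}} .
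\end{equation}
Here $b$ runs over the cocharacters of a maximal torus, and $\rho,\epsilon,w$ run over the roots, the weights of $\mathcal E$ and the weights of $V$. The factors $w$ and $1/\epsilon$ which appear in negative degrees stand together for a virtual class on the flag bundle. It is the class of the locus where the coordinates of negative degree vanish, cut out by the equations of nonnegative degree.

Formula \eqref{webb} is the quasimap $I$-function \cite[\S1.1]{We}. It comes from localization, the fixed loci being the sets of stable points without coordinates of negative degree, modulo the parabolic subgroup of $b$. Only $G$-stable points enter, so the assumption in \cite{We} on stability for the torus is not needed. By \cite{CK,Zh}, if $\det V=\det\mathcal E$ then $e^{\log Q}\sum I_\beta Q^\beta$ is a multiple of the $J$-function at $I_1/I_0$. If $\det V-\det \mathcal E$ is positive on all nonzero effective classes, it is the $J$-function times the exponential of a scalar term of degree one.

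We shall often use the following consequence of the definition.
\begin{itemize}
\item[$(*)$] If the covariants with values in a representation span it at some point of the support of the term $b$, then $b$ is nonnegative on its weights.
\end{itemize}

\begin{lemm}\label{MB}
Let $\nu\in\{0,1\}$, $a_1,\dots,a_4\in\frac\nu2+\ZZ$ and $m\in\ZZ_{\ge0}$. Let $R$ be a polynomial, and suppose that
\[
c(s)=\frac{R(s)\,\Gamma(1+m-s)}{\Gamma(1+s)\prod_k\Gamma(1+a_k-s/2)}
\]
has no pole on $\nu+2\ZZ$. Then $\sum_{s\in\nu+2\ZZ}\partial_s(c(s)t^s)$ converges for $|t|>4$. Its continuation along the positive imaginary axis has the form $a(t)+b(t)\log t$, with $a,b$ holomorphic at $0$ and $b(0)=0$. For $R=1$ and $m=\nu=a_k=0$ the sum is
\[
\tau(t)=\log t-\sum_{k\ge1}\frac{(2k-1)!\,(2k)!}{k!^4}\,t^{-2k},
\]
and $b'(0)\ne0$.
\end{lemm}
\begin{proof}
Put $x=(s-\nu)/2$ and integrate
\[
c(s)t^s\,\frac{(\pi/2)^2e^{-i\pi x}}{\sin^2\pi x\,\cos\pi x}
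\]
along $\operatorname{Re}s=-\frac12$. By Stirling's formula the integral converges for $0<\arg t<\pi$. The contour may be closed to the left for $|t|>4$ and to the right for $|t|<4$.

The residue at $s\in\nu+2\ZZ$ is $(\partial_s-i\pi/2)(c(s)t^s)$. It vanishes for $s\gg0$, and $\sum c(s)t^s$ is a polynomial. The negative poles of the other parity are cancelled by $1/\Gamma(1+s)$. So, up to a polynomial, our sum continues to minus the sum of the residues at the integers $s\ge0$ of the other parity. A logarithm appears only at a pole of $c$, and then $s\ge m+1\ge1$. In the special case $s=1$ is such a pole.
\end{proof}

Suppose now that $X$ contains a surface $D\cong\PP^1\times\PP^1$ and that $N=N_0\oplus\QQ D$. Assume that $N_0$ consists of classes trivial on $D$ and contains the pull-back $\omega$ of an ample class from the contraction of $D$. Let $F^\sharp$ be the potential on $N_0$ which the degeneration formula \cite{LR,Li} assigns to $X\cup_D\PP^3$.

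Write $\beta=(\beta',\kappa)$ with $\kappa=D\beta$, and let $Q^{\beta'}t^\kappa$ be the corresponding monomial. Series are graded by $\omega\beta'$. Decompose $I_1=I_1'+I_DD$ with $I'_1$ in $N_0$.

\begin{prop}\label{trans}
Let $I$ be an $I$-function of $X$ whose coefficients with respect to $Q$ have the following properties.
\begin{enumerate}
\item Those of $I_0$, of $I_1'$ and of $\alpha\cdot I_2$, for $\alpha\in N_0$, are polynomials in $t$.
\item Those of $I_D$ are linear combinations of sums as in Lemma \ref{MB}.
\item In degree zero $I_0=1$, $I'_1=\log Q$ and $I_D=\tau(t)$.
\end{enumerate}
Then at $t=0$ we have $\alpha\cdot I_2/I_0=\partial_\alpha F^\sharp(I'_1/I_0)$ for $\alpha\in N_0$.
\end{prop}
\begin{proof}
Consider rational functions of $\log t$ with meromorphic coefficients. Let $\mathcal R$ be the ring of those which have a limit in $\CC\{t\}$ when $\log t$, regarded as an independent variable, tends to $\infty$. Call this limit $\operatorname{reg}$, and call its value at $t=0$ $\operatorname{ev}$. Both are ring homomorphisms. The ring $\mathcal R$ is stable under $\partial_t$, which commutes with $\operatorname{reg}$.

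Define $\tilde t$ by $\tau(\tilde t)=I_D/I_0$, that is,
\[
\tilde t=\sum_k\frac{(I_D/I_0-\tau)^k}{k!}\Big(\frac1{\tau'}\partial_t\Big)^kt .
\]
Let $b$ and $b_0$ be the coefficients of $\log t$ in the continuations of $I_D$ and $\tau$. The limit $\bar t$ of $\tilde t$ exists and satisfies $b_0(\bar t)=b/I_0$. Since $b_0$ has a simple zero and $t$ divides $b$, the series $\bar t$ has holomorphic coefficients divisible by $t$. So the coefficients of $\tilde t$ lie in the kernel of $\operatorname{ev}$.

For $\beta'\ne0$ put $\varphi_{\beta'}(t)=\sum_\kappa N_{\beta',\kappa}e^{\kappa\tau(t)}$. With $\sigma=I_1'/I_0$, equation \eqref{Ifun} reads
\[
\alpha\cdot I_2/I_0=\alpha\sigma^2/2+\sum(\alpha\beta')e^{\sigma\beta'}\varphi_{\beta'}(\tilde t).
\]
Taking $\alpha=\omega$, we see by induction on the degree that $\varphi_{\beta'}$ continues to an element of $\mathcal R$. Applying $\operatorname{ev}$ gives the required identity for the potential with coefficients $\operatorname{ev}\varphi_{\beta'}$. It remains to identify this potential with $F^\sharp$.

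Degenerate $X$ to $X\cup_D\PP(K_D\oplus\cO)$. Relative maps to $(X,D)$ with contact orders $\mu$ have virtual dimension $\ell(\mu)-|\mu|$. So all contacts are transversal, and each carries a point condition on the other component. Hence $\varphi_{\beta'}=P_{\beta'}(f_1,f_2,\dots)$. Here $P_{\beta'}$ is a polynomial whose coefficients come from $(X,D)$, and $f_k(t)$ is the series of relative invariants of $\PP(K_D\oplus\cO)$ with $k$ point conditions. The coefficient of $F^\sharp$ is $P_{\beta'}(f_1^\sharp,f_2^\sharp,\dots)$, where $f^\sharp_k$ is the corresponding invariant of $(\PP^3,D)$. It suffices to show that $f_k\in\mathcal R$ and $\operatorname{ev}f_k=f_k^\sharp$. This statement does not depend on $X$.

We check it on the resolution of a general sextic in $\PP(1^4,2)$ containing a quadric surface $D$. Let $h=\cO(1)$ and $\xi=2h+D$. This threefold is the toric complete intersection of classes $\xi+2h,\ \xi+2h,\ \xi$ in variables of classes $h,h,h,h,2h,D,\xi,\xi$. Its $I$-function satisfies (1)--(3); in $\xi$-degree $n$ the function $c$ is a multiple of
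\[
\frac{\Gamma(1+2n-s)^2}{\Gamma(1+n-s)\Gamma(1+s)\Gamma(1+\frac{n-s}2)^4}.
\]
At $t=0$ we get the $I$-function of $X_{4,4}\subset\PP(1^4,2^2)$, which is the smoothing. So $\operatorname{ev}P_n(f)=P_n(f^\sharp)$ for all $n$. The sextic has $32$ nodes, so $P_n$ is $32^nf_n/n!$ plus a polynomial in $f_1,\dots,f_{n-1}$. The claim follows by induction.
\end{proof}

\section{Projections of del Pezzo surfaces and triple covers}
Let $D\subset\PP^6$ be a general projection of $D_7$ if $r=3$, and of $D_8$ if $r=4$. It is the image of a quadric $\{\phi_0=0\}\subset\PP^3$ under a system of quadrics of codimension two containing $\phi_0$. The annihilator of this system is a pencil. It is general for $r=4$, and general among pencils containing a square for $r=3$.

Diagonalize the pencil. The system is then spanned by the $z_iz_j$ with $i\ne j$, by $\phi_0$, and by one more quadric $\phi_1$. Write $c_j$ and $\lambda_jc_j$ for the coefficients of $z_j^2$ in $\phi_0$ and $\phi_1$. Then $c_j\neq0$ exactly for $j\le r$, and the $\lambda_j$ are distinct. For $r=3$ we choose $\lambda_4$ freely.

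Let $B$ be the blow-up of $\PP^3$ at the four coordinate points, with hyperplane class $h$ and exceptional divisors $E_j$. Its Cox coordinates are $w_j$, of class $E_j$, and $x_j$, of class
\[
A_j=h-\sum_{i\ne j}E_i .
\]
We have $z_j=x_jw/w_j$, where $w=w_1w_2w_3w_4$. The class $L=2h-\sum E_j$ maps $B$ onto an intersection of two quadrics in $\PP^5$, contracting the six coordinate lines $\gamma_{ij}$ to nodes. Let $d$ be the fibre coordinate on the total space of $L$. The cone in $\PP^6$ over this intersection contains $D$, as the image of $\{\phi_0=0,\ d=-\phi_1/w\}$.

Put $v_j=(\lambda_j,1)\in\CC^2$, and $v_j^\perp(y)=y'-\lambda_jy''$ for $y=(y',y'')$. Let $\cA\subset\cO_B^2$ be the rank two bundle of vectors proportional to $v_j$ along $E_j$ for all $j\le r$. Since the $\lambda_j$ are distinct, there are unique constants $m_{ij}$ such that
\[
M=w^{-1}\sum_{i,j}m_{ij}z_iz_j\,v_i\otimes v_j^\perp
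\]
sends $(1,0)$ to $(\phi_1,\phi_0)/w$. We have $m_{jj}=c_j$, so $M$ is a regular section of $\mathcal End(\cA)(L)$.

The bundle $\cA(h)$ is generated by the sections $z_jv_j$, together with $z_4\CC^2$ if $r=3$. The base locus of $2L-h$ is $\bigcup\gamma_{ij}$. Choose general $g\in H^0(\cA(h))\otimes H^0(2L-h)$ and $l\in H^0(L)$. Let $\hat X$ be defined by
\begin{equation}\label{eqs}
(d+M)y+ug=0,\qquad y''+(d+l)u=0,
\end{equation}
where $(y:u)\in\PP(\cA(L)\oplus\cO)$.

\begin{lemm}\label{cover}
The variety $\hat X$ is a Calabi--Yau threefold, on which $u=0$ defines $D$. The components of the preimages of the $\gamma_{ij}$ are disjoint $(-1,-1)$-curves. Contracting those which miss $D$ gives a nodal threefold that deforms, together with $D$, to the pair $(X,D)$ of \cite{K}.
\end{lemm}
\begin{proof}
If $u=0$ then $y''=0$, and \eqref{eqs} reduces to the equations of $D$. So $\hat X$ is smooth along this Cartier divisor. Where $u\ne0$ it is smooth away from the $\gamma_{ij}$, by Bertini's theorem for $g$.

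On $\gamma_{ij}$ we have $g=0$, so the determinant of \eqref{eqs} is $(d+l)\det(d+M)$. The discriminant of the second factor is a nonzero multiple of the discriminant of $\phi_0$ on the coordinate line. Hence the three roots are distinct, and $\hat X\to B$ is \'etale over $\gamma_{ij}$. This proves smoothness and the second statement.

The determinant defines a complete intersection $X'_0\supset D$ of type $(2,2,3)$. A kernel of dimension two meets $u=0$, so it occurs only over $D$. There it imposes two conditions on $g$, so it occurs at finitely many points. Thus $\hat X\to X_0'$ is a small resolution, and $X_0'$ has isolated compound Du Val singularities.

Deform $X_0'$ to a general complete intersection containing $D$. Near a point of $D$ the family has the form $\zeta_1a_1+\zeta_2a_2=0$, with $D=\{\zeta_1=\zeta_2=0\}$. The small modification on which $D$ is relatively ample is given by $\zeta_1\alpha_0=a_2\alpha_1$ and $\zeta_2\alpha_0=-a_1\alpha_1$, with $(\alpha_0:\alpha_1)\in\PP^1$. It is flat and compatible with restriction to the fibres. Its general fibre is $X$, and its special fibre is the contraction in the statement.
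\end{proof}

Put $X^*=\hat X$ if $r=4$. If $r=3$, let $X^*$ be the flop of $\hat X$ along the $(-1)$-curve $D\cap E_4$. In both cases $D$ is a quadric in $X^*$. Put
\[
\xi=L+D,\qquad N_0=\langle\xi,E_1,\dots,E_4\rangle .
\]

\begin{lemm}\label{sum}
The degree $n$ invariant of $Y_{16+r}$ is the finite sum of the coefficients of the potential $F^\sharp$ of $X^*$ over all $\beta'$ with $\xi\beta'=n$.
\end{lemm}
\begin{proof}
The threefold $Y$ degenerates to $X\cup_DF$, where $F=\PP^3$ for $r=4$, and $F$ is the blow-up of $\PP^3$ at a point for $r=3$ (see \cite{LWW}). The generator of its Picard group becomes $\xi$. By Lemma \ref{cover} and the conifold formula of \cite{LR}, the invariants of $(X,D)$ are finite sums of those of $(\hat X,D)$. The proof of that formula modifies only neighbourhoods of the contracted curves, so it applies relative to $D$. This settles $r=4$.

For $r=3$ we must also compare $\hat X\cup F$ with $X^*\cup\PP^3$. The contraction of $D\subset X^*$ is given by \eqref{eqs} with $u=1$. Smooth it by adding $\varepsilon\, v_2^\perp(y)v_3^\perp(y)v_1$ to the first equation. The total space has one singular point, of type $\CC^4/\pm1$, and blowing it up gives the central fibre $X^*\cup\PP^3$. The flopped curve has normal bundle $\cO(-1)^3$ in this fourfold. Replacing it by a plane, through the inverse of a standard flip, gives the central fibre $\hat X\cup F$. So the two unions have the same smoothing.
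\end{proof}

\section{The $I$-function of the triple cover}
We first make $\cA$ a tautological bundle. Take a plane $K'$ and variables $\psi_1,\psi_2,\psi_3\in K'^*$, and put
\[
w_1=\psi_2\wedge\psi_3,\qquad w_2=\psi_3\wedge\psi_1,\qquad w_3=\psi_1\wedge\psi_2 .
\]
Since $\sum w_j\psi_j=0$, there is a map $K'\to\CC^2$ under which $v_j^\perp$ is a constant multiple of $w_j\psi_j$ for $j\le3$. If $r=3$, put $K=K'$ and keep $w_4$ as a variable. If $r=4$, take a second plane $K$ and variables $\chi\colon K\to K'$ and $\psi_4\in K^*$. Put $w_4=\det\chi$ and impose
\begin{equation}\label{node}
\psi_4\circ\operatorname{adj}\chi=v_4^\perp\quad\text{in }K'^* .
\end{equation}
The left side has fibres of dimension $4$. Those over nonzero points meet $\det\chi=0$ in dimension $3$, and the right side vanishes in codimension $2$. So \eqref{node} defines an irreducible complete intersection, on which two of the $w_j$ vanish together only in codimension $2$.

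Where at most one $w_j$ vanishes, the special linear groups of the planes act freely. The $w_j$ are coordinates on the quotient, and $K$ descends to $\cA$.

Now add the variables $x_j,d,u$ and $y\in K$. Let $G$ be generated by these special linear groups and the scalings, with characters $h,E_j,D$, subject to
\[
\det K'=-E_1-E_2-E_3,\qquad\det K=-\sum_{j\le r}E_j .
\]
The variables $\psi_j,x_j,d,u,y$ are twisted by $-E_j,A_j,L,D,\xi$ respectively. The equations \eqref{eqs} are polynomial in these variables. Indeed, for $j\le r$ the covector $z_jv_j^\perp/w$ is a multiple of $x_j\psi_j$, and vectors are obtained from covectors through $K\cong K^*\otimes\det K$.

These equations form a regular sequence: their determinant is monic in $d$, and their matrix vanishes only where two $w_j$ vanish. Adding up the weights gives $\det V=\det\mathcal E$.

\begin{lemm}\label{git}
Let $\theta=h+\varepsilon'D-\varepsilon\sum E_j$ with $0<\varepsilon\ll\varepsilon'\ll1$. Before \eqref{eqs} is imposed, the quotient is the orbifold $\cP$ obtained from the bundle $\PP(\cO(2)^2\oplus\cO)$ over $\PP(1^4,2)$ by blowing up four points off $u=0$. The weights are $(1^5,2)$ for $j\le r$ and $(1^6)$ otherwise. The equations \eqref{eqs} cut out $X^*$, over which $G$ acts freely.
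\end{lemm}
\begin{proof}
By irreducibility, the semi-invariants whose weight is a multiple of $h$ are polynomials in the $z_j$ and $wd$. Where $w\ne0$ the quotient is an open part of the bundle. There \eqref{eqs} has no semistable solution with $z=0$.

On the chart $z_j\ne0$ only the characters $E_j$ and $D$ remain. Let $x$ denote the three $x_i$ with $i\ne j$. The variables $x,d$ have weight $-E_j$, and $w_j,u$ have weights $E_j,D$. The components of $y$ have weights $D-E_j$ and $D-2E_j$ if $j\le r$, and both have weight $D-E_j$ otherwise. So a point is semistable if $u\ne0$ and $(x,d,y)\ne0$, or if $w_j\ne0$ and $y\ne0$. This is the blow-up in the statement.

For $x\ne0$ the semistable solutions are the points of $\hat X$ outside $D\cap E_j$. For $x=0$ we have $g=l=0$. If $j\le r$, then $M$ is nilpotent and $y''$ is injective on its kernel, so there is no semistable solution. If $j=4>r$, then $M=0$, and the solutions form the line $d=y''=0$ with coordinates $(u:w_4)$. Along it the differentials of the equations in $y''$, $d$ and $x$ are independent, because the quadric $\phi_0=0$ is smooth. This line is the flopped curve.
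\end{proof}

Let $I_\beta$ be given by \eqref{webb}. We write
\[
n=\xi\beta,\quad\kappa=D\beta,\quad a_j=A_j\beta,\quad e_j=E_j\beta .
\]
Let $X^\circ\subset X^*$ be the complement of the flopped curve and of the curves over the $\gamma_{ij}$. We note three consequences of $(*)$.

\begin{enumerate}
\item[(a)] The classes $h$, $\xi$, $2h+D$ and $2h+D-E_j$ are generated by covariants, so they are nonnegative on $\beta$. In particular $\beta'$ lies in a strictly convex cone, and $\kappa$ is bounded above for each $\beta'$.
\item[(b)] The bundle $\cA(\xi+L)$, in which the first equation takes values, is generated on $X^\circ$ by covariants of the form $ug$ and $My$. So a term in which one of the equations \eqref{eqs} has negative degree is supported outside $X^\circ$.
\item[(c)] For given $n$ and $\kappa$, all but finitely many $I_\beta$ are supported on points and on curves of $\xi$-degree zero.
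\end{enumerate}
To see (c), consider the covariants $uH^0(2L-h)$ and $x_j\psi_j(y)$, $j\le r$, of class $\xi+L-h$. Off the flopped curve their common zeros lie over the $\gamma_{ij}$ and miss $D$, and the classes $h-E_j$ are generated. A term with any other support therefore has $e_j\le h\beta\le2n-\kappa$. Since $h\beta\ge0$ and $\sum e_j=2h\beta-n+\kappa$, there are finitely many such $\beta$.

Put
\[
U_1=\xi-E_1-E_2,\qquad U_2=\xi-\sum_{3\le k\le r}E_k,\qquad G_k=U_k+L .
\]
Let $i,j\ge0$ be integers, with $j=0$ if $r=3$. Put
\begin{gather*}
p=L\beta-i-j,\qquad y_1=U_1\beta+i,\qquad y_2=U_2\beta+j,\\
(e'_1,e'_2,e'_3,e'_4)=(e_1-i,\,e_2-i,\,e_3-j,\,e_4-j),
\end{gather*}
and define the power series
\begin{equation}\label{Cdef}
C_{\beta,i,j}=\frac{G_1[G_1]_{p+y_1}\,G_2[G_2]_{p+y_2}}{i!\,j!\,[L]_p\,[D]_\kappa\,[U_1]_{y_1}[U_2]_{y_2}\prod_k[A_k]_{a_k}[E_k]_{e'_k}} .
\end{equation}
Since $E_1E_2=E_3E_4=0$, only finitely many pairs $i,j$ contribute for each $\beta$.

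\begin{prop}\label{closed}
The series $\sum I_\beta Q^{\beta'}t^\kappa$, with its exponential factor, is an $I$-function of $X^*$ on $N=N_0\oplus\QQ D$. The image of $I_\beta$ in $H^*(\cP)$ is
\[
\xi[\xi]_n\sum_{i,j}C_{\beta,i,j}.
\]
\end{prop}
\begin{proof}
We need two identities. First, let a rank two bundle with dual Chern roots $x_\pm$ be a subbundle of a sum of three line bundles of classes $\eta_k$. For integers $m,n_k$ we have
\begin{equation}\label{dual}
\sum_{b_++b_-=m}\frac{[x_+-x_-]_{b_+-b_-}[x_--x_+]_{b_--b_+}}{\prod_{k,\pm}[x_\pm+\eta_k]_{b_\pm+n_k}}
=\prod_{k<l}\frac1{[x_++x_-+\eta_k+\eta_l]_{m+n_k+n_l}} .
\end{equation}
For $n_k=0$ the two sides are the equivariant $J$-functions of $G(2,3)$ and of $\PP^2$ (cf.\ \cite{BPZ}). The general case follows by restricting to the three fixed points and replacing $\eta_k$ by $\eta_k+n_k$. Both sides come from the linear subspace of $\PP^2$ where the minors of negative degree vanish. Push-forward from this subspace is injective in equivariant cohomology, so the identity already holds there. This allows us to cancel the factors of two minors against those of the equation \eqref{node}, even in negative degrees.

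Second, put
\[
\Psi_m(\xi;a,b,c)=\sum_k\binom mk b^{(k)}c^{(k)}(\xi-a+1)_{m-k}(\xi-b-c+k+1)_{m-k}.
\]
The classical transformation \cite[\S3.3]{AAR}
\[
{}_3F_2(-m,\alpha,\beta;\gamma,\delta;1)=\frac{(\delta-\alpha)_m}{(\delta)_m}\,{}_3F_2(-m,\alpha,\gamma-\beta;\gamma,\alpha+1-m-\delta;1)
\]
turns this into
\[
(\xi-a+1)_m(\xi-b+1)_m\;{}_3F_2(-m,-c,a+b-\xi-m;\,a-\xi-m,\,b-\xi-m;1).
\]
Hence $\Psi_m$ is symmetric in $a,b,c$, and
\[
\Psi_m(\xi;0,b,c)=(\xi-b+1)_m(\xi-c+1)_m .
\]

In the arguments of polynomials, let every class now stand for the class plus its degree. Let $x_\pm$ and $x'_\pm$ be the roots of $K^*$ and $K'^*$. Consider the factors of \eqref{webb} which come from the roots, from $\psi_j$ and $\chi$, and from \eqref{node}; for $r=3$ include the variable $w_4$. We sum them over the cocharacters of the special linear groups, with the insertion $\Psi_m(\xi;0,x_+,x_-)$.

For $r=4$, write the insertion as $\Psi_m(\xi-E_4;0,x_+-E_4,x_--E_4)$. Its $k$th term lowers the degrees of $\psi_4$ by $k$. By \eqref{dual}, the sum over $SL(K)$ is
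\[
\Psi_m(\xi;E_4,x_+',x_-')/[E_4]_{e_4}.
\]
In the same way, for any $\zeta$, the sum over $SL(K')$ replaces $\Psi_k(\zeta;0,x'_+,x'_-)$ by $\Psi_k(\zeta;E_3,E_1,E_2)/\prod_{l\le3}[E_l]_{e_l}$. This is all that is needed for $r=3$. For $r=4$ we apply it to
\[
x_+'^{(k)}x_-'^{(k)}=\Psi_k(E_1+E_2+E_3-k;0,x'_+,x'_-)
\]
and obtain the polynomial
\[
\sum_i\binom miE_1^{(i)}E_2^{(i)}\,\Psi_{m-i}(\xi;E_4,E_3,E_1+E_2-i).
\]
By the symmetry of $\Psi$, the total in both cases is $\Phi_m/\prod[E_k]_{e_k}$, where
\begin{equation}\label{Phi}
\Phi_m=\sum_{i,j}\frac{m^{(i+j)}}{i!\,j!}E_1^{(i)}E_2^{(i)}E_3^{(j)}E_4^{(j)}(U_1+i+1)_{m-i-j}(U_2+j+1)_{m-i-j}.
\end{equation}

We return to unshifted classes. Let $\zeta_\pm=\xi-x_\pm$, of degrees $k_\pm$. These have the same symmetric functions as $U_1,U_2$. After division by $(U_1+1)_m(U_2+1)_m$, the insertion becomes $\prod_\pm[\zeta_\pm+m]_{k_\pm}/[\zeta_\pm]_{k_\pm}$. The last two factors of \eqref{Phi} become
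\[
[U_k+m]_{y_k-i-j}/[U_k]_{y_k}\qquad(k=1,2).
\]
Both sides of our identity are now finite sums of rational functions of $m$. We may therefore put $m=L+L\beta+\lambda$, with $\lambda$ a variable.

Multiply by $\prod_k(G_k+\lambda)[G_k+\lambda]_{L\beta}$ and let $\lambda\to0$. The insertion becomes the contribution of $y$ and of the first equation \eqref{eqs}, pushed forward to $\cP$. The remaining factors of \eqref{webb} give the stated formula.

By (b), the same computation without the Euler classes is valid on $X^\circ$. So the components of degree one lie in $N$.
\end{proof}

\section{Degree $19$ and $20$ Calabi--Yau threefolds}
Let $\int$ be the linear form on power series in $h,E_1,\dots,E_4$ with
\[
\int h^5=\tfrac14,\qquad\int E_j^5=\tfrac12\quad(j\le r),\qquad\int E_4^5=1\quad(r=3),
\]
which vanishes on all other monomials. In \eqref{Cdef} put $D=0$ and $\kappa=0$, so that $\xi=L$ and $\beta=(h\beta,e_1,\dots,e_4)\in\ZZ^5$. For $k=0,1,2$ define
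\begin{equation}\label{periods}
\varpi_k(q)=\frac1{16+r}\sum_{n\ge0}\ \sum_{L\beta=n}\int L^{3-k}q^{n+L}\sum_{i,j}\frac{[L]_{n-i}[L]_{n-j}}{[L]_{n-i-j}}\,C_{\beta,i,j}.
\end{equation}

\begin{thm}\label{main}
Let $r=3$ or $4$. For each $n$ only finitely many $\beta$ contribute to \eqref{periods}. The series $\varpi_0$ is the torus period of the family \eqref{mirror}, that is, the constant term of the inverse of its left side. With $\tau=\varpi_1/\varpi_0$, the genus zero Gromov--Witten invariants $N_n$ of $Y_{16+r}$ are given by
\[
(16+r)\frac{\varpi_2}{\varpi_0}=(16+r)\frac{\tau^2}2+\sum_{n\ge1}nN_ne^{n\tau}.
\]
\end{thm}

The next lemma locates the conifold transition.

\begin{lemm}\label{fourier}
Let $m\ge0$ and let $P$ be a polynomial in four variables of degree at most $2m$. The linear part of
\[
\sum_{\beta\in H_2(B,\ZZ),\ L\beta=m}\ \frac{P(e_1+E_1,\dots,e_4+E_4)}{\prod_k[A_k]_{a_k}[E_k]_{e_k}}
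\]
is a multiple of $L$.
\end{lemm}
\begin{proof}
The $\gamma_{ij}$ span the annihilator of $L$, so by symmetry it suffices to pair with $\gamma_{12}$. We have
\[
e_1+a_3=e_3+a_1=:m_1,\qquad a_4+e_2=a_2+e_4=:m_2,\qquad m_1+m_2=m .
\]
If $m_1$ or $m_2$ is negative, the term vanishes to second order. Fix $m_1,m_2\ge0$ and put $m_3=m_1$, $m_4=m_2$. The classes $\beta$ then correspond to the vectors $k=(e_1,a_4,e_3,a_2)\in\ZZ^4$ with sum $m$. Up to a constant, the pairing is
\[
\sum_k(\partial_{k_1}-\partial_{k_2})\Big(P\prod_{l=1}^4\binom{m_l}{k_l}\Big).
\]
This sum is finite.

Replace $P$ by $e^{iu\cdot k}$, with $u\in\mathbb R^4$ small. The sequences $\binom{m_l}k$ and $\partial_k\binom{m_l}k$ are the Fourier coefficients of $(1+e^{i\theta})^{m_l}$ and $-i\{\theta\}(1+e^{i\theta})^{m_l}$, where $\{\theta\}$ is the representative in $(-\pi,\pi]$. So the sum becomes
\[
\frac i{2\pi}\int_0^{2\pi}e^{-im\theta}\big(u_1-\{\theta+u_1\}-u_2+\{\theta+u_2\}\big)\prod_l(1+e^{i(\theta+u_l)})^{m_l}\,d\theta .
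\]
The bracket vanishes unless $|\theta-\pi|\le|u|$, and there the product is $O(|u|^{2m})$. Hence the sum is $O(|u|^{2m+1})$. All its derivatives of order at most $2m$ vanish at $u=0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start from the $I$-function of Proposition \ref{closed}. For $r=4$, let $\beta'_0$ be the class with $n=1$ and all $e_k=1$, and make the substitution
\begin{equation}\label{shift}
t\longmapsto t-Q^{\beta'_0}.
\end{equation}
The result is again an $I$-function. Adding $m(\beta_0',-1)$ to $\beta$, and $m$ to both $i$ and $j$, leaves $p,y_k,a_k,e'_k$ unchanged. Vandermonde's identity gives
\[
\sum_m\frac{(-1)^m[\xi]_{n-m}}{m!\,(i-m)!\,(j-m)!}=\frac{[\xi]_{n-i}[\xi]_{n-j}}{i!\,j!\,[\xi]_{n-i-j}} .
\]
So, by the binomial theorem, the image in $H^*(\cP)$ of the new coefficient is $\sum_{i,j}T_{\beta,i,j}$, where
\[
T_{\beta,i,j}=\xi\,\frac{[\xi]_{n-i}[\xi]_{n-j}}{[\xi]_{n-i-j}}\,C_{\beta,i,j}.
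\]
For $r=3$ we have $j=0$, and this holds without any substitution.

We check the hypotheses of Proposition \ref{trans}. By Lemma \ref{git} we have $DE_k=D\xi^2=0$ on $\cP$. A term with some $e'_k<0$ is divisible by $E_k$. Suppose that all $e'_k\ge0$. Then $y_1\le n-i$ and $y_2\le n-j$. So, modulo the $E_k$, the term is divisible by $\xi$. It is divisible by $\xi^2$ unless
\begin{equation}\label{ineq}
y_1\ge0,\qquad y_2\ge0,\qquad p_0:=n-i-j\ge0 .
\end{equation}
Terms with $\kappa<0$ are also divisible by $D$, so they are annihilated by $N_0$. The component $I'_1$ is determined by its products with $N_0\cdot N_0$, by the Hodge index theorem. Together with (a), this proves (1).

The component $I_D$ is found by multiplying by $D^2$. Only the terms satisfying \eqref{ineq} survive, and in them $L=G_k=-D$ and $A_k=-D/2$. For fixed $\beta',i,j$, the sum over $\kappa$ is a multiple of the sum in Lemma \ref{MB}, with
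\[
c(s)=\frac{(p_0-s+1)_{y_1}\,\Gamma(1+p_0+y_2-s)}{\Gamma(1+s)\prod_k\Gamma(1+a_k^0-s/2)},\qquad a_k^0=a_k+\kappa/2 .
\]
This function has no pole at $s=\kappa$. Indeed, a pole of the numerator forces $p<0$, and $p=a_1+a_3+e_2'+e_4'$, so one of the $a_k$ is negative. This proves (2), and (3) is the case $\beta'=0$. Hence at $t=0$ we have
\begin{equation}\label{last}
\xi\cdot I_2/I_0=\partial_\xi F^\sharp(I_1'/I_0).
\end{equation}

Now put $Q^{\beta'}=q^{\xi\beta'}$. This is allowed by (c) and Lemma \ref{sum}. We claim that $I_1'$ becomes a multiple of $\xi$. It suffices to prove this for each $n$ and $\kappa\ge0$ before the substitution \eqref{shift}, and we may restrict to $X^\circ$.

There only classes with $m=L\beta\ge0$ contribute, by $(*)$, and no equation \eqref{eqs} has negative degree, by (b). Modulo $\xi$ and $L$, the factors coming from $y$ and from the first equation form the polynomial insertion $\Psi_m$ used in the proof of Proposition \ref{closed}. The omitted cocharacters contribute nothing to this insertion on $X^\circ$, because $\cA(2L)$ is generated off the $\gamma_{ij}$. So modulo $\xi$ and $L$ we have
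\[
I_\beta=\frac{n!}{m!\,\kappa!}\cdot\frac{\Phi_m}{\prod_k[A_k]_{a_k}[E_k]_{e_k}} .
\]
By \eqref{Phi}, $\Phi_m$ is a polynomial of degree at most $2m$ in the $e_k+E_k$. The claim follows from Lemma \ref{fourier}.

In $\int_\cP\xi^{3-k}T_{\beta,i,j}$ we may put $D=0$, by the divisibility noted above. By Lemma \ref{git}, $(2h+D)^6=8$, and $E_j^6$ equals $-\frac12$ for $j\le r$ and $-1$ otherwise. So the form $\int_\cP\xi\cdot(\ )$ becomes $\int$, and
\[
\xi^{3-k}\cdot I_k=(16+r)\varpi_k .
\]
Since $\xi^3=16+r$ on $X^*$, the claim gives $I_1'/I_0=\tau\xi$. Now \eqref{last} and Lemma \ref{sum} give the formula for the $N_n$.

It remains to identify $\varpi_0$. For $\kappa=0$ we have
\[
y_1=a_3+a_4+i,\qquad y_2=a_1+a_2+j+(4-r)e_4 .
\]
The degree zero part of the computation above therefore gives
\[
\varpi_0=\sum q^{p+i+j}\binom{p+i}{p}\binom{p+j}{p}\binom{p+y_1}{p}\binom{p+y_2}{p}\frac{p!^2}{\prod_ka_k!\,e'_k!}.
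\]
The sum is over nonnegative integers with
\begin{gather*}
a_1+a_3+e_2'+e_4'=a_2+a_4+e_1'+e_3'=p,\\
a_1-e_1'=a_2-e_2',\qquad a_1-e_1'-i=a_3-e_3'-j .
\end{gather*}
The inverse of the left side of \eqref{mirror} is
\[
\sum_p(qP_r)^p(1-qS_1/v)^{-p-1}(1-qS_2v)^{-(r-3)(p+1)} .
\]
Expand the two brackets of $P_r^p$ with exponents $(a_1,a_3,e_2',e_4')$ and $(a_2,a_4,e_1',e_3')$. The constant term in $u$ and $v$ imposes the last two conditions. The constant term in $s_k$ gives $\binom{p+y_k}p$. The result is $\varpi_0$.
\end{proof}

\begin{rem}
For $r=3$ the family \eqref{mirror} is the pencil of level sets of the Laurent polynomial $S_1/v+P_3$. A model of this kind was sought in \cite[Rem.~5.8]{K}.
\end{rem}

\section{Degree $24$ Calabi--Yau threefolds}
Take variables $\sigma_1,\dots,\sigma_4,\mu_1,\mu_2$. For $b\in\ZZ^4$ and $m\in\ZZ^2$, with sums $|b|$ and $|m|$, consider
\[
\frac{\prod_{i\ne j}[\sigma_i-\sigma_j]_{b_i-b_j}\prod_{k\ne l}[\mu_k-\mu_l]_{m_k-m_l}\prod_{i<j}[\sigma_i+\sigma_j+\mu_1+\mu_2]_{b_i+b_j+|m|}}{\prod_{i,k}[\sigma_i+\mu_k]^4_{b_i+m_k}\prod_k[\mu_k]_{m_k}} .
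\]
Sum this over all $b,m$ with
\[
|b|+3|m|=n,\qquad |b|+4|m|=e,\qquad b_i+b_j+|m|\ge0\quad(i<j).
\]
The poles cancel by symmetry. Let $p_{n,e}$ be the value at $\sigma=\mu=0$, to which finitely many terms contribute.

\begin{thm}\label{thm24}
After a change of coordinate and a rescaling of the solutions, the quantum differential equation of $Y_{24}$ is an equation of order four over $\CC(q)$, with holomorphic solution
\begin{equation}\label{per24}
\sum_{n\ge0}q^n\,n!\sum_{e=0}^{2n}(-1)^e(2n-e)!^4\,p_{n,e}.
\end{equation}
\end{thm}
\begin{proof}
Let $\PP^8$ be the space of symmetric $4\times4$ matrices modulo the identity, and let $F\cong\PP^3$ be the image of the matrices of rank one. Its general hyperplane section is the surface $D\subset\PP^7$. As a representation of $SO_4$, the underlying space is that of $3\times3$ matrices $x$, and $F$ is the closure of $SO_3$. The ten quadrics saying that $xx^t$ and $x^tx$ are scalar cut out $F$, and their differentials have rank five on both of its orbits. So on the blow-up $Z$ of $\PP^8$ along $F$, with exceptional divisor $E$, the system $|2H-E|$ is free.

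We first write $Z$ as a quotient. Let $U$ be a plane. Consider pairs consisting of an isotropic map $\CC^4\to\CC^4\otimes U$, with image $S$, and a vector $v\in U$. They form a complete intersection with an action of $GL_4\times GL(U)$. Put
\[
H=\sum\sigma_i+3(\mu_1+\mu_2),\qquad E=H+\mu_1+\mu_2 .
\]
Take a character between $H$ and $2H-E$. By the Hilbert--Mumford criterion, a pair is semistable when $S$ is Lagrangian, $v\ne0$, and $S\cap(\CC^4\otimes v')$ has dimension at most $2$ for all $v'$ and at most $1$ for $v'=v$.

If $S\cap(\CC^4\otimes v)=0$, then $S$ is the graph of a symmetric matrix. The stabilizer of $v$ scales it and adds multiples of the identity, so these pairs give $\PP^8\setminus F$. The other pairs are given by a hyperplane in $\CC^4$ and a nonzero quadratic form on it modulo the standard one. They form a $\PP^4$-bundle over $F$. The action is free, and the quotient is $Z$ by \cite[Thm.~1.1]{ES}.

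At a general point $x$ the commutators of $x$ with symmetric matrices span the skew matrices. So by $(*)$ no isotropy equation has negative degree there. Thus $p_{n,e}$ is the restriction of \eqref{webb} to a general point, for the class with $H\beta=n$ and $E\beta=e$. It vanishes unless $0\le e\le2n$.

Let $\tilde W\subset Z$ be cut out by four general members of $|2H-E|$. Then $-K_{\tilde W}=H$. By quantum Lefschetz \cite{CCIT}, multiplying by $[2H-E]_{2n-e}^4$ gives an $I$-function of $\tilde W$, in the monomials $q^nt^e$. Only the fibres of $E\to F$ contribute to its mirror map, which is
\[
\log T=\log t+\sum_{k\ge1}\frac{(-1)^{k-1}(k-1)!\,k!^4}{k!^5}\,t^{-k}=\log(1+t).
\]
So, up to a factor $e^{c(T)q}$ with $c$ a polynomial, the $J$-function of $\tilde W$ at a general point is
\begin{equation}\label{JW}
\sum_{n,e}q^n(T-1)^e(2n-e)!^4p_{n,e}.
\end{equation}

The image of $\tilde W$ in $\PP^8$ has ordinary double points along the smooth curve in $F$ where the four quadrics have dependent differentials. Let $W^+$ be the other small resolution. Quantum multiplication by $H$ is preserved by this ordinary flop, after continuation in $T$ \cite{LLQW}. It determines the restriction of the $J$-function to a general point, recursively in powers of $q$. So \eqref{JW} also holds for $W^+$, where $T$ now records the degree against $F$.

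The divisor $F\subset W^+$ has normal bundle $\cO(-2)$. The free system $|H+F|$ contracts it to a point of type $\CC^4/\pm1$ on a Fano fourfold $V$, with $-K_V=H+F$. A general anticanonical divisor of $V$ is smooth. It specializes to the image of a hyperplane section of $W^+$, which is the contraction of $D\subset X$. So it is $Y_{24}$.

Compare the degeneration formulas for $V$ and $W^+$ along $F$, for the insertion $\mathrm{pt}\,\psi^{n-2}$. Suppose that the component carrying the marked point has $(H+F)$-degree $n_0\le n$ and total contact order $k$. Its virtual dimension is at most $n_0-k+2$, and it must be at least $n+2$. So $k=0$. Hence the quantum period of $V$ is the value of \eqref{JW} at $T=0$, up to a factor $e^{cq}$.

By quantum Lefschetz, multiplying the coefficient of $q^n$ by $n!$ gives the holomorphic solution for $Y_{24}$. The exponential factor amounts to a M\"obius transformation of $q$ and a rational rescaling. This gives \eqref{per24}.

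Finally, the ambient quantum connection of an anticanonical divisor is the image of a morphism between two second structure connections of $V$ \cite{IMM}. That argument uses only the quantum connection of $V$ and quantum Lefschetz, so it applies to our orbifold. These connections are rational in $q$ because $V$ is Fano. The image has rank four because $Y_{24}$ has Picard number one \cite[Thm.~4.4]{K}.
\end{proof}

\section{Appendix}
We evaluate \eqref{periods} for $n=1$. For $r=4$ there are three types of contributing classes, with four classes of each type. The table gives the parts of degrees $0$ and $1$ after division by $G_1G_2$, and the product of the part of degree $2$ with $L$.
\[
\begin{array}{|c|c|c|c|}\hline
(h\beta;e)&0&1&2\\ \hline\hline
(0;-1,0,0,0)&0&6E_1&27\\ \hline
(1;1,0,0,0)&2&14h-12E_1-7(E_2+E_3+E_4)&54\\ \hline
(2;0,1,1,1)&0&h-E_2-E_3-E_4&5\\ \hline
\end{array}
\]
The sums are $8$, $30L$ and $344$. So $\tau=\log q+30q+\cdots$ and $N_1(Y_{20})=344$.

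For $r=3$ the same three types contribute $97$, $264$ and $29$ to the last column, and the three classes like $(2;1,0,0,2)$ contribute $1$ each. So $N_1(Y_{19})=393$, and here $\tau=\log q+37q+\cdots$.

The number $344$ can be checked independently. One expects the lines on $Y_{20}$ to come from the lines on $X'_{2,2,3}$ which miss $D$. Count the lines on $X'$ together with a subscheme of length $k$ lying on $D$. Chern classes on $G(2,7)$, on $\PP(T_{\PP^6}|_D)$ and on $D^{[2]}$ give the expected numbers $720$, $480$ and $112$ for $k=0,1,2$. The trisecants of $D$ sweep out four quadric surfaces, each containing two of these lines, which gives $8$ for $k=3$. Indeed,
\[
720-480+112-8=344 .
\]

\end{document}
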